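\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\F}{{\rm F}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Hess}{{\rm Hess}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\rD}{{\rm D}}

\begin{document}
\title{Alternating Least Squares Converges from Almost Every Initialization in Low-rank Matrix Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study whether randomly initialized alternating least squares (ALS) converges globally in low-rank matrix sensing, a question previously answered only for rank one. We prove that ALS recovers a $p_1$-by-$p_2$ matrix of rank at most $r$ from almost every initial point, given $Cr(p_1+p_2)$ Gaussian measurements. This sample size is of optimal order and does not depend on the condition number, and the algorithm uses no regularization, perturbation or sample splitting. The result follows from an equivalence: for generic data, ALS converges to a global minimizer from almost every initial point exactly when the loss has no spurious local minimizer on the fixed-rank manifold. The link between the two is a sandwich relation between the Riemannian Hessian and the linearized ALS iteration. In the rank-one case, we further show that logarithmically many iterations suffice for every operator with a small constant restricted isometry constant. This removes both the Gaussian assumption and the logarithmic oversampling from the best previous guarantee. We also give applications to noisy recovery and weighted low-rank approximation.
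\end{abstract}

\section{Introduction}

Estimating a low-rank matrix from linear measurements is a basic task in signal processing, statistics and machine learning. One observes $y=\cA(X^*)+\varepsilon\in\bbR^n$, where $\cA:\bbR^{p_1\times p_2}\to\bbR^n$ is linear, and fits a matrix of rank $r$ by least squares. The fit can be written in two ways:
\begin{align}
\text{manifold formulation:}\quad&\min_{\rank(X)=r} f(X):=\tfrac12\|\cA(X)-y\|_2^2,\label{eq:man}\\
\text{factorization formulation:}\quad&\min_{L\in\bbR^{p_1\times r},\,R\in\bbR^{p_2\times r}} g(L,R):=f(LR^\top).\label{eq:fac}
\end{align}
One of the most widely used methods for \eqref{eq:fac} is alternating least squares. Given $R_0$, it computes
\begin{equation}\label{eq:als}
L_t=\arg\min_L g(L,R_{t-1}),\qquad R_t=\arg\min_R g(L_t,R),\qquad X_t=L_tR_t^\top,\qquad t\ge1 .
\end{equation}
There is no step size to tune, and $R_0$ is usually drawn at random. Orthonormalizing the factors between the steps does not change $X_t$.

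The theory does not match this practice. For $r\ge2$, the guarantees for \eqref{eq:als} start from a spectral estimate and need a sample size superlinear in $r$ \citep{jain2013,zhao2015}. For random initialization, \citet{lee2023} treat Gaussian measurements of a rank-one matrix and leave higher ranks open. Meanwhile, \eqref{eq:man} and \eqref{eq:fac} are known to have no spurious local minimizers once $n\gtrsim r(p_1+p_2)$. It is natural to ask whether randomly initialized ALS succeeds in this whole regime.

Three obstacles keep the usual saddle-avoidance argument from answering this. The factors can lose rank in the limit, where the iteration is undefined. The iteration is not a local diffeomorphism, so it might send a set of positive measure into the stable set of a saddle. Finally, $\nabla^2g$ is singular at every stationary point of rank $r$. In this work we overcome all three.

\subsection{Our Contributions}

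First, we prove a sandwich relation between the smallest eigenvalue of the Riemannian Hessian of \eqref{eq:man} and the spectral radius of the linearized ALS map (Proposition \ref{prop:sandwich}). Its constants do not involve the singular values of the stationary point. We then show that rank loss and collapse of measure are both absent for generic data (Proposition \ref{prop:generic}). It follows that, from almost every $R_0$, ALS converges to an exact fit or to a strict local minimizer of \eqref{eq:man} (Theorem \ref{th:main}).

Second, for $r=1$ we bound the number of iterations. If the rank-two restricted isometry constant of $\cA$ is at most $\delta\le1/20$, then $O(\log(p_2/\epsilon)/\log(1/\delta))$ iterations from a Gaussian $R_0$ give relative error $\epsilon$ with high probability (Theorem \ref{th:rankone}). No genericity is needed here.

Furthermore, we apply these results to Gaussian matrix sensing. With $n\ge Cr(p_1+p_2)$, ALS recovers $X^*$ from almost every initial point, for any condition number and even when $r$ exceeds the true rank (Theorem \ref{th:sensing}). To our knowledge, this is the first recovery guarantee for randomly initialized ALS with $r\ge2$, and the first for ALS at the optimal sample size for general $r$.

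For $r\ge2$, we prove convergence and an asymptotic linear rate. We do not bound the number of iterations spent before the linear phase begins.

\subsection{Related Literature}

On the algorithmic side, \citet{jain2013} analyze \eqref{eq:als} with spectral initialization when the restricted isometry constant is $O(1/(\kappa^2r))$, where $\kappa$ is the condition number of $X^*$. They remove $\kappa$ by passing to a stagewise algorithm. Sample sizes linear in $r$ have since been reached by other algorithms, including gradient descent \citep{stoger2025}, scaled gradient descent \citep{li2026} and Riemannian Gauss--Newton \citep{wu2026}. The local theory of ALS views it as a block Gauss--Seidel method \citep{uschmajew2012,oseledets2018}, and we use this view in Proposition \ref{prop:sandwich}.

On the geometric side, the absence of spurious local minimizers under restricted isometry is established in \citet{bhojanapalli2016,ge2017,ha2020}; see \citet{mcrae2026} for recent sharp conditions. Our starting point is the idea of \citet{luo2021}: at a stationary point, and after a known null space is removed, the Hessians of \eqref{eq:man} and \eqref{eq:fac} are congruent, so their eigenvalues sandwich each other. They use it to compare two landscapes. We apply it in the metric defined by the two least squares subproblems, where it controls the dynamics of an algorithm.

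Passing from unstable fixed points to almost sure avoidance is the strategy of \citet{lee2019}, and \citet{cheridito2022} allow the map to be singular on a null set. \citet{li2019} apply this strategy to alternating minimization. They assume strong convexity in each block and a full-rank mixed Hessian everywhere, and \eqref{eq:fac} satisfies neither. The danger of rank-deficient limits is studied by \citet{levin2023}. Our way of keeping track of subspaces at such limits is a two-sided version of the desingularization of \citet{khrulkov2018}.

The result nearest to ours is that of \citet{lee2023}. For $r=1$ and Gaussian measurements, they prove convergence from a random start in logarithmically many iterations, with a sample size that exceeds $p_1+p_2$ by a polylogarithmic factor. Their proof couples ALS to an auxiliary sequence built from resampled measurements. Our rank-one proof uses only the randomness of $R_0$.

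\subsection{Organization of the Paper}

Section \ref{sec:prelim} fixes notation and recalls the Hessian connection. Sections \ref{sec:general} and \ref{sec:rankone} treat general rank and rank one, respectively. Section \ref{sec:app} contains the applications, and Section \ref{sec:concl} discusses what remains open. The main proofs follow their statements, and the remaining ones are in Appendices \ref{app:proofs} and \ref{app:lemmas}.

\section{Notation and Preliminaries}\label{sec:prelim}

Throughout, $1\le r<\min\{p_1,p_2\}$ and $d:=r(p_1+p_2-r)$. We write $\|\cdot\|$ and $\|\cdot\|_\F$ for the spectral and Frobenius norms, $X^\dagger$ for the pseudoinverse and $\cA^*$ for the adjoint of $\cA$. The manifold of rank $r$ matrices is $\cM_r$, and it has dimension $d$. The Grassmannian of $r$-dimensional subspaces of $\bbR^{p_i}$ is $\Gr_i$. The orthogonal projector onto a subspace $\cU$ is $P_\cU$, and $P_\cU^\perp=I-P_\cU$. Null sets refer to Lebesgue measure, or to the rotation-invariant measure on $\Gr_i$.

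The restricted isometry constant $\delta_k$ is the least $\delta$ such that $|\|\cA(Z)\|_2^2-\|Z\|_\F^2|\le\delta\|Z\|_\F^2$ whenever $\rank(Z)\le k$. Our general results need only that, for some $0<\alpha\le\beta$,
\begin{equation}\label{eq:inj}
\alpha\|Z\|_\F^2\le\|\cA(Z)\|_2^2\le\beta\|Z\|_\F^2\qquad\text{whenever }\rank(Z)\le2r .
\end{equation}
By compactness, this just says that $\ker\cA$ contains no nonzero matrix of rank at most $2r$.

\subsection{Riemannian and Euclidean Hessians}

For $\cU\in\Gr_1$ and $\cV\in\Gr_2$, let $\cT(\cU,\cV)=\{Z:P_\cU^\perp ZP_\cV^\perp=0\}$. This space has dimension $d$. It is the tangent space of $\cM_r$ at every $X$ with column space $\cU$ and row space $\cV$. Such an $X=LR^\top$ is a first-order stationary point (FOSP) of \eqref{eq:man} if $\nabla f(X)\perp\cT(\cU,\cV)$, or equivalently if $\nabla g(L,R)=0$.

\begin{Proposition}[{\citealp[Proposition 2 and Theorem 2]{luo2021}}]\label{prop:luo}
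Let $X=LR^\top\in\cM_r$ be an FOSP. The Riemannian Hessian in the embedded geometry is
\begin{equation}\label{eq:hess}
\Hess f(X)[\xi,\xi]=\|\cA(\xi)\|_2^2+2\langle\nabla f(X),\xi X^\dagger\xi\rangle .
\end{equation}
The map $A=(A_L,A_R)\mapsto\xi_A:=A_LR^\top+LA_R^\top$ is onto the tangent space, with kernel $\cN=\{(LS,-RS^\top):S\in\bbR^{r\times r}\}$. The operator $\nabla^2g(L,R)$ vanishes on $\cN$, and
\[
\nabla^2g(L,R)[A,A]=\Hess f(X)[\xi_A,\xi_A]\qquad\text{for all }A.
\]
\end{Proposition}

\subsection{ALS as an Iteration on Subspaces}

For $\cV\in\Gr_2$, minimize $f$ over the matrices whose rows lie in $\cV$. If the minimizer is unique and has rank $r$, let $\Phi(\cV)\in\Gr_1$ be its column space. Define $\Psi$ from $\Gr_1$ to $\Gr_2$ in the same way, with rows and columns exchanged. Under \eqref{eq:inj} both minimizers are unique, so only the rank condition can fail.

We say that ALS is \emph{well defined} if every $L_t$ and $R_t$ has full column rank. Their column spaces then satisfy $\cU_t=\Phi(\cV_{t-1})$ and $\cV_t=\Psi(\cU_t)$.

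\section{Global Convergence of ALS: General Rank Case}\label{sec:general}

We first describe the ALS map near a stationary point.

\begin{Proposition}[Sandwich Relation Between the Riemannian Hessian and the ALS Map]\label{prop:sandwich}
Assume \eqref{eq:inj}. Let $X\in\cM_r$ be an FOSP with column space $\cU$ and row space $\cV$, and put $\lambda=\lambda_{\min}(\Hess f(X))$. Then $\Phi$ and $\Psi$ are smooth near $\cV$ and $\cU$, with $\Phi(\cV)=\cU$ and $\Psi(\cU)=\cV$. The maps $\rD(\Psi\circ\Phi)(\cV)$ and $\rD(\Phi\circ\Psi)(\cU)$ are diagonalizable with nonnegative eigenvalues. They have the same largest eigenvalue $\rho$, and
\[
1-\sqrt\rho\ \text{ lies between }\ \lambda/\beta\ \text{ and }\ 2\lambda/\alpha .
\]
\end{Proposition}

\noindent{\bf Proof of Proposition \ref{prop:sandwich}.} Step 1 computes the derivatives, and Step 2 compares them with the Hessian.

{\bf Step 1.} Write $X=LR^\top$, and let $H=\nabla^2g(L,R)$ have blocks $H_{ij}$. Its block diagonal part $\Delta$ satisfies
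\[
\Delta[A,A]=\|\cA(A_LR^\top)\|_2^2+\|\cA(LA_R^\top)\|_2^2,
\]
so $H_{11}$ and $H_{22}$ are positive definite. Hence $L$ minimizes $g(\cdot,R)$ and $R$ minimizes $g(L,\cdot)$. By the implicit function theorem, the two updates are smooth nearby, with derivatives $-H_{11}^{-1}H_{12}$ and $-H_{22}^{-1}H_{21}$. The derivatives of $\Phi$ and $\Psi$ are the induced maps modulo the subspaces $\{LS\}$ and $\{RS\}$, where $S$ ranges over $\bbR^{r\times r}$.

Put $C=H_{11}^{-1/2}H_{12}H_{22}^{-1/2}$, $\cN_1=H_{11}^{1/2}\{LS\}$ and $\cN_2=H_{22}^{1/2}\{RS\}$. Because $H$ vanishes on $\cN$, the matrices $a_S=H_{11}^{1/2}(LS)$ and $b_S=H_{22}^{1/2}(RS^\top)$ satisfy
\[
Cb_S=a_S,\qquad C^\top a_S=b_S .
\]
Thus $C$ restricts to a map $C_0:\cN_2^\perp\to\cN_1^\perp$, and in these coordinates $\rD\Phi=-C_0$ and $\rD\Psi=-C_0^\top$. The two compositions are therefore similar to $C_0^\top C_0$ and $C_0C_0^\top$, and $\rho=\|C_0\|^2$.

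{\bf Step 2.} The operator
\[
\Delta^{-1/2}H\Delta^{-1/2}=\begin{bmatrix}I&C\\C^\top&I\end{bmatrix}
\]
equals $0$ on $\{(a_S,-b_S)\}=\Delta^{1/2}\cN$ and equals $2I$ on $\{(a_S,b_S)\}$. On the remaining space $\cN_1^\perp\times\cN_2^\perp$, its least eigenvalue is $1-\|C_0\|$. So $1-\sqrt\rho$ is the minimum of $H[A,A]/\Delta[A,A]$ over the nonzero $A$ that are $\Delta$-orthogonal to $\cN$. By Proposition \ref{prop:luo},
\[
1-\sqrt\rho=\min_{\xi\ne0}\frac{\Hess f(X)[\xi,\xi]}{q(\xi)},\qquad q(\xi):=\min\{\Delta[A,A]:\xi_A=\xi\}.
\]
For every $A$ we have $\Delta[A,A]\ge\alpha(\|A_LR^\top\|_\F^2+\|LA_R^\top\|_\F^2)\ge\alpha\|\xi_A\|_\F^2/2$. Choosing $A$ with $A_LR^\top=\xi P_\cV$ and $LA_R^\top=\xi P_\cV^\perp$ gives $q(\xi)\le\beta\|\xi\|_\F^2$. Hence $\alpha/2\le q(\xi)/\|\xi\|_\F^2\le\beta$, which proves the claim for either sign of $\lambda$. \quad$\blacksquare$

\medskip
To study the global behavior, we must follow the subspaces even when the matrix loses rank. Call $(\cU,\cV,X)$ a \emph{critical triple} if
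\[
X=P_\cU XP_\cV\qquad\text{and}\qquad\nabla f(X)\perp\cT(\cU,\cV).
\]
Call a map \emph{noncollapsing} if it is defined and is a submersion on an open set of full measure. Preimages of null sets under such a map are null.

\begin{Definition}\label{def:reg}
The instance $(\cA,y)$ is regular if the following two conditions hold.
\begin{itemize}
\item[(R1)] In every critical triple with $\cA(X)\ne y$, the matrix $X$ has rank $r$ and $\Hess f(X)$ is nonsingular.
\item[(R2)] If $p_2\le p_1$, then $\Psi\circ\Phi$ is noncollapsing. If $p_1<p_2$, then $\Phi$ and $\Phi\circ\Psi$ are noncollapsing.
\end{itemize}
\end{Definition}

\begin{Proposition}[Almost Every Instance Is Regular]\label{prop:generic}\quad
\begin{itemize}
\item[(a)] Fix $n>d$, $X^*\ne0$ and $\varepsilon\in\bbR^n$. Then $(\cA,\cA(X^*)+\varepsilon)$ is regular for almost every $\cA$.
\item[(b)] Fix an injective $\cA$. Then $(\cA,y)$ is regular for almost every $y$.
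\end{itemize}
\end{Proposition}

\noindent{\bf Proof of Proposition \ref{prop:generic}.} We call $\cA$ the parameter in case (a), and $y$ the parameter in case (b). Step 1 proves (R1), and Step 2 proves (R2).

{\bf Step 1.} For $0\le k\le r$, the triples $(\cU,\cV,X)$ with $X=P_\cU XP_\cV$ and $\rank(X)=k$ form a manifold $\mathcal B_k$ of dimension
\[
r(p_1-r)+r(p_2-r)+k(2r-k)=d-(r-k)^2 .
\]
The spaces $\cT=\cT(\cU,\cV)$ form a vector bundle of rank $d$ over $\mathcal B_k$. Critical triples are the zeros of the section $s=P_\cT\cA^*(z)$, where $z=\cA(X)-y$. We regard $s$ as a function of the triple and the parameter, on the open set where $z\ne0$.

At a zero of $s$, the derivative with respect to the parameter is onto $\cT$. In case (b), this holds because $\cA^*$ is onto. In case (a), take $Z\in\cT$ and vary $\cA$ in the direction $Z'\mapsto\langle Z,Z'\rangle z$. Since $z=\cA(X-X^*)-\varepsilon$, the resulting variation of $s$ is
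\[
\|z\|_2^2\,Z+\langle Z,X-X^*\rangle P_\cT\cA^*(z)=\|z\|_2^2\,Z .
\]
By the parametric transversality theorem \citep[Theorem 6.35]{lee2013}, applied in countably many charts, for almost every parameter the section $s$ is transverse to the zero section on each $\mathcal B_k\cap\{z\ne0\}$.

For $k<r$ we have $\dim\mathcal B_k<d$, so there are no zeros. For $k=r$, we can identify $\mathcal B_r$ with $\cM_r$ and $s$ with the Riemannian gradient. Transversality then says that the Hessian is nonsingular at each zero.

{\bf Step 2.} In affine charts of the Grassmannians, Cramer's rule shows that $\Phi$ and $\Psi$ are rational functions of the chart coordinates and the parameter. So are their compositions and Jacobian minors. A nonzero polynomial vanishes only on a null set. By Fubini's theorem, it therefore suffices to find one parameter and one point at which the maps in (R2) are defined and are submersions. This parameter need not satisfy \eqref{eq:inj}.

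Take $U,V$ with $r$ orthonormal columns spanning $\cU,\cV$, and put $X=UV^\top$ and $\cT=\cT(\cU,\cV)$. Let $G\perp\cT$ have the largest possible rank, $\min\{p_1,p_2\}-r$. We will arrange that $\nabla f(X)=cG$ with $c\ne0$ and that $\cA$ is injective on $\cT$. Then $X$ is an FOSP, and the implicit function theorem at $(L,R)=(U,V)$ gives
\begin{equation}\label{eq:dphi}
\rD\Phi(\cV)[B]=-P_\cU^\perp H_{11}^{-1}\big(cGB+\cA^*\cA(UB^\top)V\big)\qquad\text{for }V^\top B=0 .
\end{equation}
The formula for $\rD\Psi(\cU)$ is symmetric.

In case (a), choose $\cU$ and $\cV$ orthogonal to a leading left and right singular vector of $X^*$, respectively. Then $N:=P_\cU^\perp X^*P_\cV^\perp\ne0$. Fix a unit vector $e\in\bbR^n$ and a linear isometry $J:\cT\to e^\perp$, which exists because $n>d$. Choose $G$ as above with $c:=-\langle G,N\rangle-e^\top\varepsilon\ne0$, and set
\[
\cA(Z)=JP_\cT Z+\langle G,Z\rangle e+\frac{\langle N,Z\rangle}{\|N\|_\F^2}\,w,\qquad w=JP_\cT(X-X^*)-(I-ee^\top)\varepsilon .
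\]
Substitution gives $\cA(X-X^*)-\varepsilon=ce$. Since $w\perp e$, we get $\nabla f(X)=cG$. As $\cA$ is an isometry on $\cT$, we have $H_{11}=I$ and $H_{22}=I$, and the last term in \eqref{eq:dphi} vanishes. So $\rD\Phi$ and $\rD\Psi$ are left multiplication by $-cG$ and $-cG^\top$. If $p_2\le p_1$, then $G^\top G$ is invertible on $\cV^\perp$. If $p_1<p_2$, then $G$ is onto $\cU^\perp$ and $GG^\top$ is invertible there. This is what (R2) requires.

In case (b), every $c$ is attained by some $y$, and $H_{11},H_{22}$ do not depend on $y$. As $c\to\infty$,
\[
c^{-1}\rD\Phi\to-\Pi_1G,\qquad c^{-1}\rD\Psi\to-\Pi_2G^\top .
\]
Here $\Pi_1$ and $\Pi_2$ are the compressions of $H_{11}^{-1}$ and $H_{22}^{-1}$ to matrices with columns in $\cU^\perp$ and $\cV^\perp$, so they are positive definite. If $p_2\le p_1$, then $\Pi_2G^\top\Pi_1G$ is invertible. If $p_1<p_2$, then $\Pi_1G\Pi_2G^\top$ is invertible and $\Pi_1G$ is onto. Any large $c$ therefore works. \quad$\blacksquare$

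\medskip
We can now state the main result of this section.

\begin{Theorem}[Convergence of ALS from Almost Every Initialization]\label{th:main}
Suppose that \eqref{eq:inj} holds and $(\cA,y)$ is regular. For almost every $R_0$, ALS is well defined and $X_t$ converges to a matrix $X_\infty$ such that
\[
\cA(X_\infty)=y,\qquad\text{or}\qquad X_\infty\in\cM_r\text{ is an FOSP with }\Hess f(X_\infty)\succ0 .
\]
Whenever $X_\infty$ has rank $r$, we have $\lambda:=\lambda_{\min}(\Hess f(X_\infty))>0$ and
\begin{equation}\label{eq:rate}
\limsup_{t\to\infty}\|X_t-X_\infty\|_\F^{1/t}\le(1-\lambda/\beta)^2 .
\end{equation}
Conversely, every FOSP in $\cM_r$ with positive definite Hessian is the limit of ALS for a nonempty open set of $R_0$.
\end{Theorem}

\noindent{\bf Proof of Theorem \ref{th:main}.} Step 1 shows that every well-defined run converges. Step 2 discards a null set of initial points, and Step 3 treats the local minimizers.

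{\bf Step 1.} Let $Z_0,Z_1,\dots$ be the sequence $L_1R_0^\top,L_1R_1^\top,L_2R_1^\top,\dots$. Each $Z_{j+1}$ minimizes $f$ over a linear space of matrices of rank at most $r$, and that space contains $Z_j$. Hence
\[
f(Z_j)-f(Z_{j+1})=\tfrac12\|\cA(Z_j-Z_{j+1})\|_2^2\ge\tfrac\alpha2\|Z_j-Z_{j+1}\|_\F^2 .
\]
So $f(Z_j)$ decreases to a limit $f_\infty$ and $Z_{j+1}-Z_j\to0$. The sequence $Z_j$ is bounded by \eqref{eq:inj}.

If $f_\infty=0$, every limit point has rank at most $r$ and solves $\cA(X)=y$. By \eqref{eq:inj} there is only one such matrix, so $X_t$ converges to it.

Suppose $f_\infty>0$. The normal equations of the two subproblems are
\[
P_{\cU_t}\nabla f(X_t)=0,\qquad\nabla f(L_{t+1}R_t^\top)P_{\cV_t}=0 .
\]
Since $L_{t+1}R_t^\top-X_t\to0$, every limit point of $(\cU_t,\cV_t,X_t)$ is a critical triple with nonzero residual. The Grassmannians are compact, so (R1) shows that every limit point of $X_t$ is a rank $r$ FOSP with nonsingular Hessian. Such FOSPs are isolated. The limit points of a bounded sequence with vanishing increments form a connected set, so $X_t$ converges. Its limit has rank $r$, and therefore $\cU_t$ and $\cV_t$ converge to the column and row spaces of the limit.

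{\bf Step 2.} If $p_2\le p_1$, consider the orbit $(\cV_t)$ of $F=\Psi\circ\Phi$. Otherwise, consider the orbit $(\cU_t)$ of $F=\Phi\circ\Psi$, which starts at $\Phi(\cV_0)$. In either case, (R2) and induction on $t$ show that for almost every $R_0$ the orbit is defined at all times. They also show that, for any given null set, the orbit avoids that set for almost every $R_0$.

Let $X\in\cM_r$ be an FOSP whose Hessian is nonsingular and has a negative eigenvalue. By Proposition \ref{prop:sandwich}, it gives a fixed point of $F$ with $\rho>1$. By Lemma \ref{lem:unstable}, the points whose orbits stay forever in a small ball around that fixed point form a null set. A run converging to $X$ must enter this null set. There are countably many such $X$, since they are isolated, so almost no run converges to any of them. With Step 1, this proves the stated alternative.

{\bf Step 3.} If $X_\infty$ has rank $r$ and zero residual, then $\lambda\ge\alpha$ by \eqref{eq:inj} and \eqref{eq:hess}. Thus $\lambda>0$ whenever $X_\infty$ has rank $r$.

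At any FOSP with $\lambda>0$, Proposition \ref{prop:sandwich} gives $\rho\le(1-\lambda/\beta)^2<1$. So its row space is an attracting fixed point of $\Psi\circ\Phi$, and orbits converging to it do so with asymptotic rate at most $\rho$. Near this fixed point, $X_t$ is a smooth function of $\cV_{t-1}$. This proves \eqref{eq:rate} and the converse statement. \quad$\blacksquare$

\begin{Corollary}[Equivalence of Global Convergence and Benign Landscape]\label{cor:equiv}
Under the assumptions of Theorem \ref{th:main}, the following are equivalent.
\begin{itemize}
\item[(a)] For almost every $R_0$, ALS converges to a minimizer of $f$ over $\{X:\rank(X)\le r\}$.
\item[(b)] Every local minimizer of \eqref{eq:man} minimizes $f$ over $\{X:\rank(X)\le r\}$.
\end{itemize}
\end{Corollary}

\begin{Remark}[Why Rank Loss Does Not Occur]
A rank-deficient FOSP of $g$ is not excluded by (R1), and $(0,0)$ is always one. A limit of ALS satisfies more equations than such a point. The subspaces $\cU_t,\cV_t$ keep dimension $r$ even when singular values of $X_t$ vanish, so the gradient must be orthogonal to a full $d$-dimensional space. At rank $k$, these equations outnumber the unknowns by $(r-k)^2$.
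\end{Remark}

\section{Global Convergence of ALS: Rank-one Case}\label{sec:rankone}

In this section, $r=1$, $\varepsilon=0$ and $X^*$ has rank one. Here we can dispense with genericity and count the iterations. The observation is that a suitably rescaled ALS step is a small \emph{globally Lipschitz} perturbation of a step of the power method.

\begin{Lemma}\label{lem:lift}
Let $X^*=u_*v_*^\top$ with unit vectors $u_*,v_*$, and let $\delta_2\le\delta<1$. Put $\eta=4\delta/(1-\delta)^2$. There is an $\eta$-Lipschitz map $\psi:\bbR^{p_2}\to\bbR^{p_1}$, vanishing on $\bbR v_*$, such that
\[
\|v\|_2^2\,\arg\min_\ell g(\ell,v)=X^*v+\psi(v)\qquad\text{for all }v\ne0 .
\]
The symmetric statement holds for the update of the other factor.
\end{Lemma}

\begin{Theorem}[Iteration Complexity Under Restricted Isometry]\label{th:rankone}
Fix any $\cA$ with $\delta_2\le\delta\le1/20$ and any rank-one $X^*$. Let $y=\cA(X^*)$ and $R_0\sim N(0,I_{p_2})$. Then ALS is almost surely well defined, and for all $t\ge1$ and $\epsilon>0$,
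\[
\mathbb P\big(\|X_t-X^*\|_\F>\epsilon\|X^*\|_\F\big)\le\frac{\sqrt{p_2}\,(7\delta)^{2t-1}}{\epsilon}.
\]
\end{Theorem}

\noindent{\bf Proof of Theorem \ref{th:rankone}.} By scaling, assume $X^*=u_*v_*^\top$ with unit vectors. Let $w_0=R_0$, and obtain $w_1,w_2,\dots$ by applying the two maps of Lemma \ref{lem:lift} in turn. As long as these vectors are nonzero, they are multiples of $R_0,L_1,R_1,\dots$. Put $s_j=v_*$ for even $j$ and $s_j=u_*$ for odd $j$, and write $w_j=x_js_j+h_j$ with $h_j\perp s_j$. Then
\begin{equation}\label{eq:rec}
w_{j+1}=x_js_{j+1}+\psi_j(w_j),
\end{equation}
where $\psi_j$ is $\eta$-Lipschitz and vanishes on $\bbR s_j$. Step 1 bounds $h_j$ from above, Step 2 bounds $x_j$ from below, and Step 3 combines the two.

{\bf Step 1.} By \eqref{eq:rec}, $\|h_{j+1}\|_2\le\|\psi_j(w_j)-\psi_j(x_js_j)\|_2\le\eta\|h_j\|_2$. Thus $\|h_j\|_2\le\eta^j\|h_0\|_2$ for every initial point.

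{\bf Step 2.} Compare two runs with the same $h_0$ and different values of $x_0$. Let $a_j$ and $b_j$ be the differences of their $x_j$ and $h_j$, so that $b_0=0$. Put $\gamma=1-\sqrt2\eta$. The bound $\delta\le1/20$ gives $\eta\le4.44\delta$ and $\gamma\ge0.68$. If $\|b_j\|_2\le|a_j|$, then \eqref{eq:rec} gives
\[
|a_{j+1}|\ge\gamma|a_j|,\qquad\|b_{j+1}\|_2\le\sqrt2\eta|a_j|\le|a_{j+1}| .
\]
By induction, $|a_j|\ge\gamma^j|a_0|$ for all $j$.

For fixed $h_0$, the set of $x_0$ with $|x_j|\le c$ therefore has diameter at most $2c\gamma^{-j}$. Since $x_0$ is standard normal and independent of $h_0$,
\begin{equation}\label{eq:small}
\mathbb P(|x_j|\le c\mid h_0)\le\sqrt{2/\pi}\;c\,\gamma^{-j}.
\end{equation}
In particular, all $x_j$ are almost surely nonzero, so ALS is well defined.

{\bf Step 3.} Let $j=2t-1$, and let $P$ project onto $\bbR w_j$. The matrix $X_t$ minimizes $\|\cA(X-X^*)\|_2$ over the matrices with columns in $\bbR w_j$, and $PX^*$ is one of them. Hence
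\[
\|X_t-X^*\|_\F\le\sqrt{\frac{1+\delta}{1-\delta}}\,\|PX^*-X^*\|_\F\le1.06\,\frac{\|h_j\|_2}{|x_j|}\le1.06\,\frac{\eta^j\|h_0\|_2}{|x_j|}.
\]
Apply \eqref{eq:small} with $c=1.06\,\eta^j\|h_0\|_2/\epsilon$ and take expectations. The result follows from $\mathbb E\|h_0\|_2\le\sqrt{p_2}$, $1.06\sqrt{2/\pi}<1$ and $\eta/\gamma\le7\delta$. \quad$\blacksquare$

\begin{Remark}[Comparison with the Previous Rank-one Guarantee]
For Gaussian measurements with $n\ge C(p_1+p_2)$, we can take $\delta$ of order $\sqrt{(p_1+p_2)/n}$. Theorem \ref{th:rankone} then gives error $\epsilon$ with probability $1-\tau$ over $R_0$ after
\[
O\Big(1+\frac{\log(p_2/(\epsilon\tau))}{\log(n/(p_1+p_2))}\Big)
\]
iterations. Compared with \citet{lee2023}, no logarithmic oversampling is needed. In addition, the theorem applies to every restricted isometry, and $X^*$ may depend on $\cA$.
\end{Remark}

\section{Applications}\label{sec:app}

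\subsection{Matrix Sensing with the Optimal Sample Complexity}

Corollary \ref{cor:equiv} turns any landscape theorem for \eqref{eq:man} into a convergence theorem for ALS on regular instances. The next result uses the restricted isometry condition of \citet{ha2020}.

\begin{Theorem}[Recovery by Randomly Initialized ALS]\label{th:sensing}
Fix $X^*$ with $1\le\rank(X^*)\le r$, fix $\varepsilon\in\bbR^n$, and let $y=\cA(X^*)+\varepsilon$.
\begin{itemize}
\item[(a)] Let $n>d$. For almost every $\cA$ with $\delta:=\delta_{2r}<1/3$ and almost every $R_0$, ALS is well defined and converges to a matrix $X_\infty$ with
\[
\|X_\infty-X^*\|_\F\le\frac{2\sqrt{2r}}{1-3\delta}\,\|\cA^*(\varepsilon)\| .
\]
In particular, $X_t\to X^*$ if $\varepsilon=0$. If moreover $\rank(X^*)=r$, then $\limsup_t\|X_t-X^*\|_\F^{1/t}\le4\delta^2$.
\item[(b)] There are universal constants $C,c>0$ with the following property. If $\cA$ has i.i.d.\ $N(0,1/n)$ entries and $n\ge Cr(p_1+p_2)$, then with probability at least $1-Ce^{-cn}$ we have $\delta\le1/4$ and the conclusions of (a) hold for almost every $R_0$.
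\end{itemize}
\end{Theorem}

\begin{Remark}[Optimality of the Sample Size]
The manifold $\cM_r$ has dimension $d\ge r(p_1+p_2)/2$, so no method can identify its elements from fewer than order $r(p_1+p_2)$ linear measurements. The same count shows that the sample size in (b) is optimal up to the constant. For Gaussian measurements, the condition of \citet{jain2013} for spectrally initialized ALS corresponds to $n\gtrsim\kappa^4r^3(p_1+p_2)$. Their theorem does include an iteration bound, which ours does not for $r\ge2$.
\end{Remark}

\subsection{Weighted Low-rank Approximation}

Given a matrix $Y$ and weights $\omega_{ij}>0$, consider $f(X)=\frac12\sum_{i,j}\omega_{ij}(X_{ij}-Y_{ij})^2$. This problem can have spurious local minimizers. The following result shows that they are the only obstacle for ALS.

\begin{Theorem}\label{th:weighted}
Fix any positive weights. For almost every $Y$ and almost every $R_0$, ALS is well defined and converges linearly to a strict local minimizer of $f$ on $\cM_r$.
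\end{Theorem}

\section{Conclusion and Discussions}\label{sec:concl}

We have shown that, for generic data, ALS converges globally from almost every initial point exactly when the manifold formulation has no spurious local minimizer. This gives recovery at the optimal Gaussian sample size for every rank. For rank one, logarithmically many iterations suffice under restricted isometry alone.

Several questions remain. First, we have no iteration bound for $r\ge2$. The map of Lemma \ref{lem:lift} has a matrix analogue, but the natural bound on its Lipschitz constant grows with the condition number of the current factor. Second, we do not know whether Theorem \ref{th:sensing}(a) holds for every restricted isometry when $r\ge2$, rather than for almost every one. Third, matrix completion violates \eqref{eq:inj}, and tensor formats allow more patterns of rank loss, so both would need additional arguments.

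\appendix
\section{Additional Proofs}\label{app:proofs}

\subsection{Additional Proofs in Section \ref{sec:general}}

\noindent{\bf Proof of Corollary \ref{cor:equiv}.} By Theorem \ref{th:main}, almost every run converges to an exact fit or to a local minimizer of \eqref{eq:man}. So (b) implies (a). If (b) fails, some local minimizer $X\in\cM_r$ is not optimal, and hence $\cA(X)\ne y$. Its Hessian is positive semidefinite, and it is nonsingular by (R1). By Theorem \ref{th:main}, $X$ attracts an open set of initial points, so (a) fails. \quad$\blacksquare$

\subsection{Additional Proofs in Section \ref{sec:rankone}}

\noindent{\bf Proof of Lemma \ref{lem:lift}.} Let $\cE=\cA^*\cA-I$. Polarization of the restricted isometry inequality gives
\[
|\langle\cE(Z),Z'\rangle|\le\delta\|Z\|_\F\|Z'\|_\F\qquad\text{for rank-one }Z,Z'.
\]
For a unit vector $v$, define the matrix $B(v)$ by $B(v)\ell=\cE(\ell v^\top)v$. For unit vectors $v,v'$, it follows that
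\[
\|\cE(X^*)\|\le\delta,\qquad\|B(v)\|\le\delta,\qquad\|B(v)-B(v')\|\le2\delta\|v-v'\|_2 .
\]
For a unit $v$, the normal equation for $\ell$ is $(I+B(v))\ell=(X^*+\cE(X^*))v$. Replacing $v$ by $cv$ divides the minimizer by $c$. So the identity in the lemma holds with $\psi(0)=0$ and $\psi(v)=K(v/\|v\|_2)v$, where for unit $v$
\[
K(v)=(I+B(v))^{-1}(X^*+\cE(X^*))-X^*=(I+B(v))^{-1}(\cE(X^*)-B(v)X^*).
\]
The second expression gives $\|K(v)\|\le2\delta/(1-\delta)$. The first shows that $K$ is Lipschitz on the unit sphere with constant $2\delta(1+\delta)/(1-\delta)^2$.

Now let $0<\|v'\|_2\le\|v\|_2$, and let $\hat v,\hat v'$ be the normalized vectors. The identity
\[
\|v-v'\|_2^2=(\|v\|_2-\|v'\|_2)^2+\|v\|_2\|v'\|_2\|\hat v-\hat v'\|_2^2
\]
gives $\|v'\|_2\|\hat v-\hat v'\|_2\le\|v-v'\|_2$. Therefore
\begin{align*}
\|\psi(v)-\psi(v')\|_2&\le\|K(\hat v)\|\,\|v-v'\|_2+\|K(\hat v)-K(\hat v')\|\,\|v'\|_2\\
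&\le\Big(\frac{2\delta}{1-\delta}+\frac{2\delta(1+\delta)}{(1-\delta)^2}\Big)\|v-v'\|_2=\eta\|v-v'\|_2 .
\end{align*}
The case $v'=0$ follows from the bound on $\|K\|$. Finally, for $v=cv_*$ with $c\ne0$, the minimizer is $u_*/c$, so $\psi(cv_*)=0$. \quad$\blacksquare$

\subsection{Additional Proofs in Section \ref{sec:app}}

\noindent{\bf Proof of Theorem \ref{th:sensing}.} For (a), condition \eqref{eq:inj} holds with $\alpha=1-\delta$ and $\beta=1+\delta$. By Proposition \ref{prop:generic}(a), Theorem \ref{th:main} applies. Write $X=X_\infty$ and $G=\nabla f(X)$. Following the argument of \citet{ha2020}, we show that
\begin{equation}\label{eq:key}
\langle G,X-X^*\rangle\le\tfrac\beta2\|X-X^*\|_\F^2 .
\end{equation}
This is clear if $G=0$. Otherwise $X$ is a rank $r$ FOSP with positive definite Hessian. Let $(u,v)$ be a leading singular pair of $G$; these vectors are orthogonal to the column and row spaces of $X$. Let $(u_r,v_r)$ be a singular pair of $X$ for its least nonzero singular value $\sigma_r$. The tangent vector $\xi=uv_r^\top-u_rv^\top$ satisfies $\xi X^\dagger\xi=-uv^\top/\sigma_r$. By \eqref{eq:hess},
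\[
0\le\Hess f(X)[\xi,\xi]\le2\beta-2\|G\|/\sigma_r ,
\]
so $\|G/\beta\|\le\sigma_r$. By the Eckart--Young theorem, $X$ is then a best approximation of $X-G/\beta$ among matrices of rank at most $r$. Hence $\|G/\beta\|_\F^2\le\|X-G/\beta-X^*\|_\F^2$, which is \eqref{eq:key}.

Since $X-X^*$ has rank at most $2r$, we also have
\begin{align*}
\langle G,X-X^*\rangle&=\|\cA(X-X^*)\|_2^2-\langle\cA^*(\varepsilon),X-X^*\rangle\\
&\ge\alpha\|X-X^*\|_\F^2-\sqrt{2r}\,\|\cA^*(\varepsilon)\|\,\|X-X^*\|_\F .
\end{align*}
Combining this with \eqref{eq:key} and $\alpha-\beta/2=(1-3\delta)/2$ gives the error bound. If $\varepsilon=0$ and $\rank(X^*)=r$, then $\lambda\ge\alpha$, and \eqref{eq:rate} gives the rate $(1-\alpha/\beta)^2\le4\delta^2$.

For (b), Theorem 2.3 of \citet{candes2011} gives $\delta_{2r}\le1/4$ with probability at least $1-Ce^{-cn}$ when $n\ge Cr(p_1+p_2)$. We may take $C\ge1$, so that $n>d$. The Gaussian law is absolutely continuous, so the exceptional operators in (a) have probability zero. \quad$\blacksquare$

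\medskip
\noindent{\bf Proof of Theorem \ref{th:weighted}.} Take $\cA(X)=(\sqrt{\omega_{ij}}X_{ij})_{i,j}$ and $y=\cA(Y)$. This operator is bijective, so \eqref{eq:inj} holds and Proposition \ref{prop:generic}(b) applies for almost every $Y$. Almost every $Y$ also has rank greater than $r$, which rules out an exact fit. The claim now follows from Theorem \ref{th:main}. \quad$\blacksquare$

\section{Additional Lemmas}\label{app:lemmas}

The following standard fact does not require the map to be invertible. We include the classical cone argument.

\begin{Lemma}\label{lem:unstable}
Let $F$ be a $C^1$ map defined near a fixed point $w\in\bbR^k$. Suppose $\rD F(w)$ is diagonalizable with nonnegative eigenvalues, at least one of which exceeds $1$. Then there is a closed ball around $w$, in suitable linear coordinates, such that the points whose forward orbits stay in it form a null set.
\end{Lemma}

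\noindent{\bf Proof.} Choose coordinates in which $\rD F(w)$ is diagonal. Let $P$ project onto the coordinates with eigenvalue greater than $1$, and let $1+4\gamma$ be the least such eigenvalue. Choose the ball so that $F-\rD F(w)$ is $\gamma$-Lipschitz on it.

Let $b$ be the difference of two points of the ball, and let $b'$ be the difference of their images. If $\|(I-P)b\|_2\le\|Pb\|_2$, then $\|b\|_2\le2\|Pb\|_2$, and hence
\[
\|Pb'\|_2\ge(1+2\gamma)\|Pb\|_2\ge\|(I-P)b'\|_2 .
\]
So the cone condition persists and the difference grows geometrically. Two distinct points whose difference lies in the range of $P$ therefore cannot both stay in the ball. The set of points that stay is closed, and it meets each line parallel to a fixed nonzero vector in the range of $P$ at most once. It is null by Fubini's theorem. \quad$\blacksquare$

\end{document}
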